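\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bbS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\gep}{\varepsilon}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Optimal persistence threshold for active rotators]{Active rotator systems:\\ optimal persistence threshold and global attraction for the invariant circle}
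\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fokker--Planck equation of noisy active rotators with mean field coupling $K>1$. Giacomin, Pakdaman, Pellegrin and Poquet proved that the circle of synchronized states persists, as a locally attracting normally hyperbolic manifold, when the force acting on each rotator is below an unspecified threshold depending on $K$. We determine this threshold up to universal constants. For $\alpha$-H\"older forces it is $(K-1)^{3/2}K^{\alpha/2-1}$, for every $K>1$ and $\alpha\in[0,1]$, and the mean of the force is unrestricted. In the whole of this range we prove the phase reduction with errors that are uniform in $K$, and we show that every solution either converges to the circle or is asymptotically almost incoherent. For a fixed potential with non-zero first harmonic we also find the sharp constant as $K\searrow1$.
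\\ \\
2020 \textit{Mathematics Subject Classification: 35Q84, 37D10, 37N25, 82C31}
\\ \\
\textit{Keywords: Active rotators, McKean--Vlasov equation, Normal hyperbolicity, Phase reduction, Harris theorem}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rhythms in populations of excitable units}
An excitable unit rests at a stable equilibrium until a large input sends it on a long excursion. When many such units are coupled and driven by independent noises, the population may fire periodically although no unit does so alone. Shinomoto and Kuramoto \cite{SK} observed this numerically for active rotators, and Scheutzow \cite{Sch} gave early rigorous examples of noise induced periodicity in other mean field models.

\subsection{The active rotator equation}
Active rotators are phases in $\bbS=\R/2\pi\mathbb Z$ that obey
\[
\dd\psi_j=-U(\psi_j)\dd t-\frac KN\sum_{i=1}^N\sin(\psi_j-\psi_i)\dd t+\dd w_j ,
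\]
where the $w_j$ are independent Brownian motions and $U=\gd V'$ is bounded and periodic. As $N\to\infty$ their density solves
\begin{equation}\label{eq:main}
\partial_tp=\tfrac12p''-\big[p\,(J*p-U)\big]',\qquad J=-K\sin .
\end{equation}
For $U=0$ and $K>1$ there is a circle $M$ of synchronized stationary states. Its linear stability is proved in \cite{BGP}, and the global dynamics is described in \cite{GPP}. Giacomin, Pakdaman, Pellegrin and Poquet \cite[Theorems 2.1--2.3]{GPPP} showed that for $\gd\le\gd_0(K)$ the circle $M$ deforms into a stable normally hyperbolic curve, and they computed the motion along it to first order in $\gd$. Their result concerns a neighborhood of $M$, and in \cite[Section 3.1]{GPPP} they leave open the size of $\gd_0(K)$ for $K$ large or close to one.

The method has since been carried over to disordered rotators \cite{GLP} and to excitable systems in $\R^d$ \cite{LP1,LP2}. There too, coupling and noise are fixed first and the perturbation is then taken small. The effect of a weak force on the instability of the incoherent state is computed in \cite{BeGP}. To our knowledge, neither the order of the threshold nor a description of all solutions below it has been obtained for non-reversible forces.

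\subsection{Informal account of results and method}
We show that the circle persists as long as $U$ varies by less than a small multiple of $(K-1)^{3/2}/K$ over a distance $K^{-1/2}$, which is the width of the synchronized profile. No larger order is possible. For smooth $V$ this allows $\gd$ of order $(K-1)^{3/2}$ near criticality, and $\gd$ of order $K$ at strong coupling. In the same range, every solution that retains an appreciable degree of synchrony converges to the circle.

The two ends of the range present different obstacles. As $K\searrow1$ the spectral gap closes, and we use norms that weigh the Fourier modes differently. As $K\to\infty$ the norms used in \cite{GPPP} are equivalent only up to exponentially large factors, and mass can linger opposite the cluster. There we use a Lyapunov function that follows the repelling trajectory of a single rotator. Both cases lead to one linear estimate, from which we construct the circle directly.

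\section{Mathematical set-up and main results}

Let $|y|\in[0,\pi]$ be the distance from $y\in\bbS$ to $0$. Let $\cP$ be the set of probability densities in $L^2(\bbS)$, and $L^2_0$ the space of functions with zero mean. We set $z_k(v)=\int e^{ik\theta}v$ and $z=z_1$. The positive constants $c,C$, and those implicit in $\asymp$, are universal. Constants that may depend on $K$ and $U$ are written $C_*$.

\subsection{On the unperturbed equation}
Let $I_0,I_1$ be the modified Bessel functions, $\Psi=I_1/I_0$, and
\[
\Phi(R)=\frac{R^2}2-\frac1{2K}\log I_0(2KR),\qquad \Phi'(R)=R-\Psi(2KR).
\]
For $K>1$ the function $\Phi'$ has a unique positive zero $r$, and
\[
M=\{q_\psi=q(\cdot-\psi):\psi\in\bbS\},\qquad q(y)=\frac{e^{2Kr\cos y}}{2\pi I_0(2Kr)} .
\]
The expansion $\Psi(x)=\sum_k2x/(x^2+j_k^2)$ over the positive zeros of the Bessel function $J_0$ gives
\begin{equation}\label{eq:Phi}
\Phi'(R)=R\,(R^2-r^2)\sum_k\frac{16K^3}{(4K^2R^2+j_k^2)(4K^2r^2+j_k^2)} .
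\end{equation}
The sum is of order one for bounded $K$ and $R\le1$. Since $\Phi''(0)=1-K$, and $r\to1$ as $K\to\infty$, we have
\[
Kr^2\asymp K-1,\qquad Kr^3\asymp(K-1)^{3/2}K^{-1/2}.
\]
Let $\chi$ be the odd periodic function with
\[
\chi'(y)=D_K\Big(1-\frac{e^{-2Kr\cos y}}{I_0(2Kr)}\Big),\qquad D_K=\frac{1}{1-I_0(2Kr)^{-2}}\asymp r^{-2},
\]
and put $\ell(v)=\int\chi v$. Then $\ell(-q')=\int\chi'q=1$. The kernel of $\ell$ is the normal space to $M$ used in \cite{GPPP}, and the effective force found there is
\[
\bar U(\psi)=\int U(y+\psi)\chi'(y)q(y)\dd y=U_0+D_K\,q*(U-U_0)(\psi),
\]
where $U_0$ is the mean of $U$.

\subsection{The perturbed equation}
Let $U$ be a bounded Borel function. The drift in \eqref{eq:main} is then bounded, and we use freely the following standard consequences. The equation defines a semiflow $S_t$ on $\cP$ that is $C^1$ in the initial datum. For $t>0$, solutions are positive, continuous and in $L^2_{\rm loc}H^1$. The set $S_1\cP$ is relatively compact. Differences of solutions, and solutions of the linearized equation, are bounded in a H\"older norm at any positive time in terms of their initial $L^1$ norm.

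A closed $C^1$ curve $\Gamma\subset\cP$ with $S_t\Gamma=\Gamma$ is {\sl stable normally hyperbolic} if there are $\gl>0$ and projections $P^o(p)$ of $L^2_0$ onto $T_p\Gamma$, commuting with $DS_t$, such that
\[
\|DS_t(p)(1-P^o(p))\|\le C_*e^{-\gl t}\min\big(1,\|DS_t(p)|_{T_p\Gamma}\|\big),\qquad t\ge0,\ p\in\Gamma .
\]
It has {\sl characteristics} $\gl_1<\gl_2$ if it has the stronger property required in \cite{GPPP}:
\[
C_*^{-1}e^{-\gl_1t}\le\|DS_t(p)|_{T_p\Gamma}\|\le C_*e^{\gl_1t},\qquad \|DS_t(p)(1-P^o(p))\|\le C_*e^{-\gl_2t}.
\]
A {\sl synchronized circle} is a stable normally hyperbolic curve on which $z\ne0$ and $\arg z$ is a diffeomorphism onto $\bbS$. Our only hypothesis on the force is
\begin{equation}\label{eq:H}
|U(x)-U(y)|\le\gep Kr^3\big(|x-y|+K^{-1/2}\big)\qquad\text{for all }x,y\in\bbS .
\end{equation}

\begin{theorem}\label{th:M}
There is a universal $\gep_0>0$ with the following property. If $K>1$ and \eqref{eq:H} holds with $0<\gep\le\gep_0$, then \eqref{eq:main} has a synchronized circle
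\[
M_U=\{q_\psi+\phi_\psi:\psi\in\bbS\}
\]
with characteristics $\gl_1=C\gep(K-1)$ and $\gl_2=c(K-1)$. The map $\psi\mapsto\phi_\psi$ is in $C^1(\bbS,L^2_0)$, it satisfies $\ell(\phi_\psi(\cdot+\psi))=0$, and
\[
\|\phi_\psi\|_1+K^{-1/2}\|\partial_\psi\phi_\psi\|_1\le C\gep r .
\]
\end{theorem}

\begin{theorem}\label{th:dyn}
Under the same assumptions, the motion on $M_U$ is $\dot\psi=-\bar U(\psi)+\cR(\psi)$, where $\cR\in C^1$ and
\[
\sqrt K\,\|\cR\|_\infty+\|\cR'\|_\infty\le C\gep^2(K-1).
\]
If moreover $U\in C^2$ and $\|U''\|_\infty\le\gep Kr^3$, the factor $\sqrt K$ can be replaced by $K$.
\end{theorem}

The next statement concerns arbitrary initial data.

\begin{theorem}\label{th:glob}
Under the assumptions of Theorem \ref{th:M}, the basin $\mathcal B=\{p\in\cP:\operatorname{dist}_{L^2}(S_tp,M_U)\to0\}$ is open in $\cP$, and
\[
\limsup_{t\to\infty}|z(S_tp)|\le C\gep r\qquad\text{for every }p\in\cP\setminus\mathcal B .
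\]
If $\gep\le\gep_0/K$, then $\mathcal B$ is dense in $\cP$, and all solutions outside $\mathcal B$ converge to the same stationary solution.
\end{theorem}

Finally, the range \eqref{eq:H} is optimal. For $\alpha\in[0,1]$, let $\Delta_\alpha(K)$ be the supremum of the $d$ such that a synchronized circle exists for every $U$ with $|U(x)-U(y)|\le d\,|x-y|^\alpha$.

\begin{theorem}\label{th:opt}
Uniformly in $K>1$ and $\alpha\in[0,1]$,
\[
\Delta_\alpha(K)\asymp(K-1)^{3/2}K^{\alpha/2-1}.
\]
\end{theorem}

\begin{rem}\rm
We do not prove that $\mathcal B$ is dense when $K$ is large and $\gep_0/K<\gep\le\gep_0$, and we do not identify a sharp constant as $K\to\infty$. We treat active rotators only, whereas \cite{GPPP} also allows abstract perturbations at fixed $K$.
\end{rem}

\section{Analysis of particular forces}

\subsection{The potential $V(\theta)=\theta-a\cos\theta$}
Here $U=\gd(1+a\sin\theta)$ with $a,\gd>0$, and we can take $\gep=\gd a/(Kr^3)$. Let $a_c=1/(D_Kr)\asymp r$ be the critical value found in \cite{GPPP}. For $\gep\le\gep_0$, Theorem \ref{th:dyn} gives
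\[
\dot\psi=-\frac{\gd a}{a_c}\Big(\frac{a_c}a+\sin\psi+e(\psi)\Big),\qquad K\|e\|_\infty+\|e'\|_\infty\le C\gep .
\]
So $M_U$ is a periodic orbit if $a_c/a>1+C\gep/K$, and it contains equilibria if $a_c/a<1-C\gep/K$. For large $K$ we have $r=1-1/(4K)+O(K^{-2})$, hence $a_c=1+1/(4K)+O(K^{-2})$. If $1<a\le1+1/(5K)$, an isolated noiseless rotator comes to rest, yet the population has a stable periodic solution for all $0<\gd\le cK$.

\subsection{Forces that destroy the circle}
\begin{proof}[Proof of Theorem \ref{th:opt}]
The lower bound follows from Theorem \ref{th:M}, because $t^\alpha\le K^{(1-\alpha)/2}(t+K^{-1/2})$.

For the upper bound we take $U=V'$ with $V$ periodic. Then $\frac12\int p\log p-\frac K2|z|^2+\int Vp$ is a strict Lyapunov function. Its maximum and minimum points on an invariant circle are equilibria, so such a circle contains at least two equilibria. Every equilibrium satisfies
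\begin{equation}\label{eq:eq}
p\propto\exp\big(2K\Re(z(p)e^{-i\theta})-2V\big).
\end{equation}

{\it Bounded $K$.} Let $U=\gd\sin\theta$ and $h=z+\gd/K$. Then \eqref{eq:eq} reads $\Phi'(|h|)h/|h|=\gd/K$. If $\gd>K\max_{R\ge0}(-\Phi'(R))$, this forces $h>0$, and $h$ is unique because $\Phi'(R)/R$ increases. Hence there is no invariant circle. By \eqref{eq:Phi} the maximum is of order $(K-1)^{3/2}$ for bounded $K$.

{\it Large $K$.} Let $U$ be odd, equal to $3K\theta$ on $[0,l/\sqrt K]$, affine on $[l/\sqrt K,\pi]$, and zero at $\pi$. For fixed $l\ge1$ and large $K$, its $\alpha$-H\"older constant is at most $6lK^{(1+\alpha)/2}$. We show that no synchronized circle exists, eventually, along any sequence with $l\to\infty$ and $l/\sqrt K\to0$. By a diagonal argument, one fixed $l$ then works for all large $K$.

The potential $V$ is even and strictly increasing on $[0,\pi]$. An equilibrium with $z=Re^{i\psi}\ne0$ satisfies
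\[
\int_0^\pi\sin y\;e^{2KR\cos y}\big(e^{-2V(\psi+y)}-e^{-2V(\psi-y)}\big)\dd y=0 .
\]
The bracket has a strict sign unless $\psi\in\{0,\pi\}$. So a synchronized circle must contain an even equilibrium $p_*$ with $z=R>0$. Both $\cos\theta$ and $e^{-2V}$ decrease in $|\theta|$, so Chebyshev's correlation inequality gives $R\ge\Psi(2KR)$. Hence $R\ge r\to1$.

Write $\av\cdot$ for the average under $p_*$. On perturbations $p_*f$ with $\av f=0$, the linearized equation is $\partial_tf=-\mathcal A(1-2K\mathcal C)f$, where
\[
\mathcal A=-\tfrac12\partial^2+B\partial,\qquad B=KR\sin+U,\qquad\mathcal Cf=\av{f\cos}(\cos-R)+\av{f\sin}\sin .
\]
Its decay rates are the min-max values of $\av{f(1-2K\mathcal C)f}/\av{f\mathcal A^{-1}f}$. Let $\gl_e$ and $\gl_o$ be the lowest non-zero even and odd eigenvalues of $\mathcal A$. Then some even mode has rate at most $\gl_e$, and all odd modes have rate at least $(1-2K\av{\sin^2})\gl_o$ when this number is positive.

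The operator $\mathcal A/K$ is unitarily equivalent to $-\frac1{2K}\partial^2+(B^2-B')/(2K)$. The potential is at least $\frac12KR^2\sin^2\theta-2$, so eigenfunctions of bounded energy are tight on the scale $K^{-1/2}$ around $0$ and $\pi$. On this scale the potential converges locally uniformly to $8x^2-2$ at $0$ and to $(x^2+1)/2$ at $\pi$. By min-max, as in the usual harmonic approximation \cite{Sim}, the eigenvalues of each parity converge to those of the two oscillators. These are $0,4,8,\dots$ and $1,2,3,\dots$, alternately even and odd. Thus $\gl_e/K\to1$ and $\gl_o/K\to2$. Laplace's method gives $2K\av{\sin^2}\to1/4$.

The tangent at $p_*$ is an eigenvector. Its odd part is non-zero, since $\arg z$ is a diffeomorphism, so it decays at rate at least $(\frac32-o(1))K$. Normal hyperbolicity forces every vector to decay at least as fast as the tangent. This contradicts the even mode of rate at most $(1+o(1))K$.
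\end{proof}

\subsection{The sharp constant as $K\searrow1$}
\begin{theorem}\label{th:const}
Fix a bounded $V'$ with $A_1:=\frac1\pi|\int V'e^{i\theta}|\neq0$. Let $\gd_0(K)$ be the supremum of the $d$ such that $U=\gd V'$ admits a synchronized circle for all $\gd\in[0,d]$. Then
\[
\gd_0(K)\sim\frac1{A_1}\Big(\frac{2(K-1)}3\Big)^{3/2}\qquad\text{as }K\searrow1 .
\]
\end{theorem}

\begin{proof}
In Fourier variables \eqref{eq:main} is
\begin{equation}\label{eq:four}
\dot z_k=-\frac{k^2}2z_k+\frac{Kk}2(zz_{k-1}-\bar zz_{k+1})-ik\int Ue^{ik\theta}p .
\end{equation}
Put $\mu=K-1$. For $\mu=\gd=0$ the only equilibrium is $\frac1{2\pi}$, and by the Lyapunov function it is the only complete orbit in $\cP$. By compactness, all complete orbits are close to it when $\mu$ and $\gd$ are small.

The nonlinearity is smooth from $L^2$ to $H^{-1}$, so the center manifold theorem \cite[Chapter 6]{Hen} applies with $\mu,\gd$ as parameters. It gives a locally invariant $C^4$ graph over $z$ that contains all these orbits and has transverse contraction at a rate of order one. On this graph \eqref{eq:four} gives $z_2=z^2/2+O(|z|^3+\mu|z|+\gd)$. After a rotation, therefore,
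\[
\dot z=\tfrac\mu2z-\tfrac14|z|^2z+\tfrac12\gd A_1+O\big(|z|^4+\mu|z|^2+\gd(|z|+\mu+\gd)\big).
\]
Set $z=\sqrt{2\mu}\,Z$ and $\beta=\gd A_1/(\sqrt2\mu^{3/2})$, and use the time $\mu t/2$. For bounded $\beta$, the cubic term confines complete orbits to a bounded set of $Z$. There the vector field converges in $C^1$ to the classical gradient field
\[
Z-|Z|^2Z+\beta .
\]
For $\beta>0$ its equilibria $x$ are real. The eigenvalues are $1-3x^2$ in the real direction and $1-x^2$ in the imaginary one. Let $\beta_c=2/(3\sqrt3)$.

If $\beta>\beta_c$, a single hyperbolic sink attracts every orbit. This persists for small $\mu$, so there is no invariant circle.

If $0<\beta<\beta_c$, there are a saddle in $(-1,-1/\sqrt3)$, a source, and a sink $x>1$. The unstable branches of the saddle run through the two open half-planes, where $\frac{\dd}{\dd t}\arg Z=-\beta\Im Z/|Z|^2\ne0$. They reach the sink vertically, since its strong stable manifold is real. They form a $C^1$ circle, which is a graph over $\arg Z$. It is stable normally hyperbolic because $1-3x^2<\min(0,1-x^2)$ at both of its equilibria. For $\beta=0$ the unit circle has the same properties.

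Such circles persist, and move little in $C^1$, under $C^1$-small perturbations \cite{Fen}. By compactness this is uniform on closed subintervals of $[0,\beta_c)$. The resulting curves are uniformly close to $\frac1{2\pi}$, so they lie in $\cP$. Their rates within the center manifold are $O(\mu)$, so they are synchronized circles. The value $\beta=\beta_c$ gives the stated constant.
\end{proof}

\section{Perturbation estimates uniform in $K$}

\subsection{Scaling and norms}
From now on we use the time $Kt$, unless stated otherwise. Put $\gs=K^{-1/2}$, $u=U/K$, $\bar u=\bar U/K$ and $\cJ v(y)=\Im(z(v)e^{-iy})$. The equation becomes
\[
\partial_tp=\tfrac{\gs^2}2p''-[p(\cJ p-u)]' .
\]
With $u_1(x)=\inf_y(u(y)+\gep r^3|x-y|)$, hypothesis \eqref{eq:H} gives
\begin{equation}\label{eq:split}
u=u_1+u_2,\qquad\operatorname{Lip}u_1\le\gep r^3,\qquad|u_2|\le\gep r^3\gs .
\end{equation}
Let $\cL=\frac{\gs^2}2\partial^2-r\sin y\,\partial$. The linearization at $q$ for $u=0$ is $-Lv=\cL^*v-(q\cJ v)'$, and $Lq'=0$. One checks that $\cL\chi=-D_Kr\sin$ and that $q\chi'-D_Kq$ is constant. Hence $\ell(Lv)=0$.

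Suppose that $\psi_t$ is $C^1$ and that $n_t=p_t(\cdot+\psi_t)-q$ satisfies $\ell(n_t)=0$. With $h=-u(\cdot+\psi)-\dot\psi$ and $g=\cJ n+h$, we then have
\begin{equation}\label{eq:n}
\partial_tn=-Ln-(gn+hq)',\qquad E:=\dot\psi+\bar u(\psi)=\int\chi'gn .
\end{equation}
The second identity follows by applying $\ell$ to the first.

Let $w(y)=1+|y|/\gs$. For $1\le m\le15$, we measure zero-mean functions $v$ and fluxes $F$ by
\[
\|v\|_{X_m}=\frac1r\int w^m|v|+\frac{|z_2(v)|}{r^2},\qquad
\|F\|_{Y_m}=\frac1{r^2\gs}\int w^m|F|+\frac{|z(F)|}{r^3\gs}.
\]
For fixed $K$ these norms are equivalent to the $L^1$ norm. A translation by at most $\gs$ changes them by a bounded factor.

We call a drift $g(t,y)$ {\sl $\eta$-small} if $g=\Im(\zeta_te^{-iy})+g_1+g_2$, where $g_1$ is continuous and
\[
|\zeta_t|\le\eta r\gs,\qquad g_1(t,0)=0,\qquad\operatorname{Lip}g_1(t,\cdot)\le\eta r^2,\qquad|g_2|\le\eta r^2\gs .
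\]
Let $g$ be $\eta$-small and $v$ have zero mean. The definitions and the identity $z(v\Im(\zeta e^{-iy}))=\frac i2\bar\zeta z_2(v)$ give
\begin{equation}\label{eq:prod}
\begin{gathered}
|z(v)|\le r\gs\|v\|_{X_1},\qquad\|v\Im(\zeta e^{-iy})\|_{Y_m}\le\frac{|\zeta|}{r\gs}\|v\|_{X_m},\\
\|gv\|_{Y_m}\le C\eta\|v\|_{X_{m+1}} .
\end{gathered}
\end{equation}
For bounded $K$, we have $\chi=2KD_Kr\sin+O(1)$ in $C^2$ and $z_2(q)=O(r^2)$. For $K\ge2$, the density $q$ has Gaussian tails on the scale $\gs$. In that case also $|\chi|+\gs|\chi'|+\gs^2|\chi''|\le C$, and $|\chi'-1|+|\chi''|\le Ce^{-cK}$ on $\{|y|\le1\}$. Hence, for every $K>1$,
\begin{equation}\label{eq:q}
\begin{gathered}
\int w^mq+\gs\|q'\|_{X_m}+r^2\gs\|q\|_{Y_m}\le C,\qquad|\chi'|\le Cw/r,\\
\Big|\int\chi'F\Big|+\gs\Big|\int\chi''F\Big|\le Cr^2\gs\|F\|_{Y_1}.
\end{gathered}
\end{equation}
For $K\ge2$ we also have $|e^{iy}-1-i\chi|\le C\gs^2w^2$, so that
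\begin{equation}\label{eq:feed}
|z(v)|\le C\gs^2\|v\|_{X_2}\qquad\text{if }K\ge2\text{ and }\ell(v)=0 .
\end{equation}
Finally $\bar u'(\psi)=-D_K\int(u(y+\psi)-u_1(\psi))q'$. So \eqref{eq:split} and \eqref{eq:q} give
\begin{equation}\label{eq:ubar}
|\bar u-u_1|\le C\gep r^2\gs,\qquad|\bar u'|\le C\gep r^2 .
\end{equation}

\subsection{The linear estimate}
\begin{lemma}\label{lem:lin}
There are universal $\eta_0,c_0>0$ such that the following holds with $\gamma=c_0r^2$. Let $g$ be $\eta_0$-small, and let $v\in C([s,t],L^2_0)$ solve $\partial_tv=-Lv-(gv+F)'$ with $\ell(v)\equiv0$. Then for $m\in\{2,6,10\}$,
\[
\|v_t\|_{X_m}\le Ce^{-\gamma(t-s)}\|v_s\|_{X_{m+4}}+C\sup_{s\le\tau\le t}e^{-\gamma(t-\tau)}\|F_\tau\|_{Y_{m+4}} .
\]
\end{lemma}

\begin{proof}
Take $s=0$.

{\it Large $K$.} Lemma \ref{lem:mix} applies to the drift $-r\sin y+g$. Duhamel's formula, with $q\cJ v+F$ as the source, gives by duality
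\[
\|v_t\|_{X_m}\le Ce^{-ct}\|v_0\|_{X_{m+4}}+C\int_0^t\frac{e^{-c(t-\tau)}}{\sqrt{t-\tau}}\Big(\frac{|z(v_\tau)|}\gs+\|F_\tau\|_{Y_{m+4}}\Big)\dd\tau .
\]
By \eqref{eq:feed}, $|z(v)|/\gs\le C\gs\|v\|_{X_m}$. Multiply by $e^{\gamma t}$ and take the supremum in time. This term is then absorbed when $K\ge K_1$, for a universal $K_1$.

{\it The range $K\le K_1$.} Here $w\asymp1$, and we drop the index $m$. By \eqref{eq:prod}, $gv$ can be included in $F$ and absorbed at the end, so we assume $g=0$. Put $G_t=\sup_{\tau\le t}e^{-\gamma(t-\tau)}\|F_\tau\|_Y$. The semigroup $P_t=e^{t\cL}$ is symmetric in $L^2(q)$, with spectral gap $\gl_0\ge c$. By uniform ellipticity,
\begin{equation}\label{eq:P}
\operatorname{osc}P_tf+\sqrt t\,\|(P_tf)'\|_\infty\le Ce^{-ct}\|f\|_\infty .
\end{equation}
Duhamel's formula reads
\begin{equation}\label{eq:duh}
\int fv_t=\int(P_tf)v_0+\int_0^t\!\!\int(P_{t-\tau}f)'\,(q\cJ v_\tau+F_\tau)\dd\tau .
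\end{equation}
Write $z(v)=\zeta_1+i\zeta_2$, so that $\cJ v=(\zeta_1\cos+\zeta_2\sin)'$. Take
\[
f_1=\cos,\qquad f_2=\sin-\frac{\gl_0\chi}{D_Kr}=\big(1-\gl_0(-\cL)^{-1}\big)\sin .
\]
Since $\ell(v)=0$, we have $\int f_iv=\zeta_i$. By parity, \eqref{eq:duh} splits into two renewal equations $\zeta_i=k_i*\zeta_i+e_i$, where $e_i$ collects the terms in $v_0$ and $F$. Integration by parts and the spectral theorem give
\[
k_i(t)=\int_{[\gl_0,\infty)}\gl e^{-\gl t}\,\mathsf m_i(\mathrm d\gl),\qquad k_i(0)\le1 .
\]
Here $\mathsf m_1$ is $2K$ times the spectral measure of $\cos-r$. By \eqref{eq:Phi} its mass is $1-\Phi''(r)\le1-cr^2$. Next, $\mathsf m_2=(1-\gl_0/\gl)\mathsf m$, where $\mathsf m$ is $2K$ times the spectral measure of $\sin$. The measure $\mathsf m$ has mass $2K\int q\sin^2=1$ and mean $\int q\cos^2\le1$. By Jensen's inequality, $\mathsf m_2$ has mass at most $1-\gl_0$.

For small $c_0$, it follows that $k=e^{2\gamma t}k_i$ is a mixture of the functions $\gl e^{-\gl t}$ with total mass at most one. Put the missing mass at $\gl=0$. Chebyshev's correlation inequality gives $k(t)\le k(0)(1-\int_0^tk)$. Convolving with $\sum_{j\ge0}k^{*j}$ yields $\sum_{j\ge1}k^{*j}\le k(0)\le1$. Hence
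\begin{equation}\label{eq:ren}
|\zeta_i(t)|\le|e_i(t)|+\int_0^te^{-2\gamma(t-\tau)}|e_i(\tau)|\dd\tau .
\end{equation}

Each $f_i$ is a bounded first harmonic plus $O(r)$. For a first harmonic $f$,
\[
P_tf=e^{-\gs^2t/2}f-r\int_0^te^{-\gs^2(t-\tau)/2}P_\tau(f'\sin)\dd\tau .
\]
So \eqref{eq:P} gives $|\int(P_tf_i)'F|\le Ct^{-1/2}e^{-ct}(|z(F)|+r\|F\|_1)$, and therefore $|e_i(t)|\le Ce^{-ct}\|v_0\|_1+Cr^3G_t$. We bound $z(v_t)$ by \eqref{eq:ren}, and then $\|v_t\|_1$ by \eqref{eq:P} and \eqref{eq:duh}. The result is
\[
|z(v_t)|+\|v_t\|_1\le Ce^{-\gamma t}\|v_0\|_1+CrG_t .
\]
Finally, $q=\frac1{2\pi}+O(r)$ gives $\frac{\dd}{\dd t}z_2(v)=-2\gs^2z_2(v)+O(r\|v\|_1+\|F\|_1)$. Integrating this bounds $r^{-2}|z_2(v_t)|$ as required.
\end{proof}

\section{On the global behavior of solutions}

\begin{proposition}\label{prop:T}
If $\gep_0$ is small, there are a closed forward invariant set $\cT$ with $M\subset\cT\subset\cP$, and a phase $\psi(p)$, smooth near $\cT$, with $\psi(q_\vartheta)=\vartheta$, such that the following holds.
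\begin{enumerate}
\item The initial data whose orbits enter $\cT$ form an open set. All other orbits satisfy $\limsup|z(p_t)|\le C\gep r$.
\item For $p\in\cT$, let $n=p(\cdot+\psi(p))-q$. Then $\ell(n)=0$, and $\int\chi'(\cdot+d)(q+n)\in[\frac12,2]$ for $|d|\le\gep\gs$. Along orbits in $\cT$, the drift $g$ in \eqref{eq:n} is $\eta_0$-small.
\end{enumerate}
\end{proposition}

In this section $R_t=|z(p_t)|$, and $\av\cdot$ is the average under $p_t$. We set $\omega=u_1(0)$, so that $|u-\omega|\le C\gep r^3$. For large $K$ we follow a strategy used for the noiseless Kuramoto model in \cite{HR,MP}: the order parameter grows until a majority cluster forms, and this cluster then collects the remaining mass.

\begin{lemma}\label{lem:cl}
There is a universal $\eta_1>0$, which may be taken arbitrarily small, with the following property. Let $\varrho\in(0,1]$ satisfy $\gep+\gs\le\eta_1\varrho$ and $R_t\le\varrho$ for all $t\ge0$. Suppose that at time $0$, for some $\vartheta_0$,
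\[
\av{\cos(\theta-\vartheta_0)}\ge(1-\eta_1)\varrho,\qquad\av{\sin^2(\theta-\vartheta_0)}\le\eta_1\varrho .
\]
Then, with $\tilde\gs=\gs/\sqrt\varrho$ and $C$ independent of $\eta_1$, for all $t\ge0$
\begin{equation}\label{eq:cl}
1-R_t\le C\tilde\gs^2\Big(1+e^{-\varrho t/4}\tilde\gs^{-4}\int|\theta-\vartheta_0|^4p_0\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\dot\vartheta=\cJ p_t(\vartheta)-u_1(\vartheta)$, and write $z(p_t)e^{-i\vartheta_t}=\zeta_1+i\zeta_2$. In this proof we use the time $\varrho t$. Then $p_t(\cdot+\vartheta_t)$ is the law of a diffusion $Y_t$ with noise $\tilde\gs$ and drift
\[
b=\varrho^{-1}\big[-\zeta_1\sin y+\zeta_2(\cos y-1)-u(y+\vartheta)+u_1(\vartheta)\big].
\]
Note that $\tilde\gs^2\le\eta_1^2\varrho$. Fix a small $\eta_2$, take $\eta_1$ much smaller, and let $t_*$ be the first time at which $\zeta_1=(1-\eta_2)\varrho$. Before $t_*$ we have $|\zeta_2|\le\sqrt{2\eta_2}\,\varrho$. So Lemma \ref{lem:mix} applies with noise $\tilde\gs$ and $m=2$, and \eqref{eq:W} gives
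\[
1-\zeta_1(t)\le C\tilde\gs^2\big(1+e^{-t/4}\tilde\gs^{-4}\,\mathbb E|Y_0|^4\big),\qquad t\le t_* .
\]
For $t\ge T:=16\log(1/\tilde\gs)$ the right side is less than $\eta_2$. It therefore suffices to exclude $t_*\le T$, for then $t_*=\infty$.

Let $A=\{|Y_0|\le\pi/2\}$, and let $\tau$ be the exit time of $Y$ from $(-2,2)$. Since $|\cos y-\operatorname{sgn}\cos y|\le\sin^2y$, the assumptions give
\[
\mathbb P(A)-\mathbb P(A^c)\ge(1-2\eta_1)\varrho,\qquad\mathbb E[Y_0^2;A]\le C\eta_1\varrho .
\]
Before $t_*$ we have $yb\le-y^2/4+\tilde\gs^2$ on $[-2,2]$. There the generator maps $y^2$ to at most $-y^2/2+3\tilde\gs^2$, and $y^4$ to at most $25\tilde\gs^4$. For $t\le\min(t_*,T)$, It\^o's formula gives
\[
\mathbb E[Y_t^2;A,\tau>t]+\mathbb P(A,\tau\le t)\le C(\eta_1\varrho+\tilde\gs^2+\tilde\gs^4T)\le C\eta_1\varrho .
\]
Hence $\zeta_1(t)=\mathbb E\cos Y_t\ge(1-C\eta_1)\varrho>(1-\eta_2)\varrho$.
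\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
We first treat $K\ge K_0$, with constants that do not depend on $K_0$. Steps 1 and 3 fix a universal $K_0$, and $\gep_0$ is chosen last.

\smallskip
{\it Step 1: part (1) for $K\ge K_0$.} Define
\[
\cT=\{p:|z(S_tp)|\ge1-C_1\gs^2\text{ for all }t\ge0\}.
\]
For a suitable $C_1$, Lemma \ref{lem:cl} with $\varrho=1$ shows that $M\subset\cT$. It also shows that an orbit enters $\cT$ if and only if $R_t>1-\eta_1/2$ at some time. This is an open condition.

Let $\Omega$ be the omega-limit set of an orbit, and let $\varrho=\max_\Omega|z|$. Suppose $\varrho\ge A\gep$, with $A$ a large constant. We will find an orbit in $\Omega$ to which Lemma \ref{lem:cl} applies. Then \eqref{eq:cl} gives $\varrho\ge1-C\eta_1^2>1-\eta_1/2$, so the original orbit enters $\cT$.

Take a complete orbit in $\Omega$ with $R_0=\varrho$, and put
\[
\mu_t=\min_\vartheta\av{\sin^2(\theta-\vartheta)}=\tfrac12(1-|z_2(p_t)|).
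\]
By \eqref{eq:split}, $\frac{\dd}{\dd t}\|p\|_2^2\le-\frac{\gs^2}2\|p'\|_2^2+C\varrho\|p\|_2^2$. Nash's inequality $\|p\|_2^6\le C(1+\|p'\|_2^2)$ then gives $\|p\|_2^4\le C(1+\varrho/\gs^2)$ along the complete orbit. Half of the mass lies in a set of measure $C\sqrt{\mu_t}$, so Cauchy--Schwarz yields
\begin{equation}\label{eq:mu}
\mu_t\ge c\min(1,\gs^2/\varrho).
\end{equation}
Next, since $\av{\cJ p}=0$,
\begin{equation}\label{eq:R}
\frac{\dd}{\dd t}R^2=2\av{\cJ p\,(\cJ p-u+\omega)}-\gs^2R^2\ge\av{(\cJ p)^2}-C(\gep^2+\gs^2\varrho^2).
\end{equation}
The left side vanishes at $t=0$, and $\av{(\cJ p)^2}\ge\mu R^2$. Thus $\mu_0\le C(A^{-2}+\gs^2)$. With \eqref{eq:mu}, this shows that
\[
e:=\gep^2+\varrho\gs^2\le C(A^{-2}+\gs^2)\varrho^2 .
\]
So $e/\varrho^2$ is as small as we wish.

Since $|\dot\mu|\le C\varrho$, we have $\mu\le1/4$ on an interval $[0,T]$ with $T=c/\varrho$. There we use the coordinate $y=\theta-\vartheta_t$, where $2\vartheta_t=\arg z_2(p_t)$. Then $\av{\sin^2y}=\mu$ and $\av{\sin2y}=0$. Write $\av{e^{iy}}=\zeta_1+i\zeta_2$, and choose the branch of $\vartheta$ with $\zeta_1(0)\ge0$. We have $\av{(\cJ p)^2}\ge\zeta_2^2/2$ and $R_T\le R_0$, so \eqref{eq:R} gives
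\begin{equation}\label{eq:z2}
\zeta_2(0)^2\le Ce,\qquad\zeta_1(0)\ge\varrho-Ce/\varrho,\qquad\int_0^T\zeta_2^2\le Ce/\varrho .
\end{equation}
In this frame the drift is $b=-\zeta_1\sin y+\zeta_2\cos y-\tilde u-\nu$, with $\tilde u=u(\cdot+\vartheta)-\omega$ and $\nu=\dot\vartheta+\omega$. Differentiating $\av{\sin2y}=0$ gives $\av{b\cos2y}=0$. Since $\sin y\cos2y=\sin y-2\sin^3y$, it follows that
\[
|\nu|\le C(|\zeta_2|+\varrho\mu+\gep).
\]
Matching $u_1$ at $y=0$ and $y=\pi$, we can write $\tilde u=c_1+c_2\cos y+O(\gep(|\sin y|+\gs))$ with $|c_1|\le C\gep$. Hence $|\av{\tilde u\sin y}|\le C\gep(|\zeta_2|+\mu+\gs^2)$. As long as $\zeta_1\ge\varrho/2$, we obtain
\[
\dot\zeta_1=\mu\zeta_1+\av{\tilde u\sin y}+\nu\zeta_2-\tfrac{\gs^2}2\zeta_1\ge\tfrac14\varrho\mu-C(\zeta_2^2+e).
\]
By \eqref{eq:z2}, $\zeta_1\ge\varrho-Ce/\varrho\ge(1-\eta_1)\varrho$ on all of $[0,T]$. Since $\zeta_1\le\varrho$, we also get $\varrho\int_0^T\mu\le Ce/\varrho$. So at some time $\mu\le Ce/\varrho\le\eta_1\varrho$.

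At that time \eqref{eq:mu} gives $\gs^2\le C(\gep^2+\varrho\gs^2)$. Thus $\gs\le C\gep$ or $\varrho\ge c$. In both cases $\gep+\gs\le\eta_1\varrho$ if $A$ and $K_0$ are large, and Lemma \ref{lem:cl} applies.

\smallskip
{\it Step 2: part (1) for $K\le K_0$.} Let $\pi_z$ be the density proportional to $\exp(2K\Re(ze^{-i\theta}))$, and let $H$ be the entropy of $p$ relative to $\pi_{z(p)}$. Put $\xi=\frac{\gs^2}2p'/p-\cJ p$ and
\[
\cF=\frac{\gs^2}2\int p\log(2\pi p)-\frac{R^2}2=\frac{\gs^2}2H+\Phi(R),\qquad\cI=\av{\xi^2}.
\]
Since $\av\xi=0$,
\begin{equation}\label{eq:F}
\dot\cF=-\cI-\av{\xi(u-\omega)}\le-\tfrac12\cI+C\gep^2r^6,\qquad|\dot R|\le\sqrt\cI+C\gep r^3 .
\end{equation}
The density $\pi_z$ is bounded above and below, so it satisfies a logarithmic Sobolev inequality. Together with Pinsker's inequality, this gives $\cI\ge cH\ge c\,\Phi'(R)^2$. By \eqref{eq:Phi}, a bound $\cI=O(\gep^2r^6)$ therefore implies one of
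\begin{equation}\label{eq:alt}
\begin{aligned}
&|R-r|=O(\gep r)\ \text{ and }\ \cF-\Phi(r)=O(\gep^2r^4),\\
&R=O(\gep r)\ \text{ and }\ \cF=O(\gep^2r^4).
\end{aligned}
\end{equation}
Hence, for a suitable $C_2$, we have $\dot\cF\le-\gep^2r^6$ whenever $\cF$ is farther than $C_2\gep^2r^4$ from both $0$ and $\Phi(r)$. Note that $-\Phi(r)\asymp r^4$. The set
\[
\cT=\{\cF\le\Phi(r)+C_2\gep^2r^4\}
\]
is thus forward invariant, and it contains $M$. An orbit enters it if and only if $\cF<\Phi(r)/2$ at some time, which is an open condition.

Any other orbit eventually has $|\cF|\le C_2\gep^2r^4$. By \eqref{eq:F}, we then have $\int\cI\le C\gep^2r^4$ on each late interval of length $r^{-2}$. At some time in this interval the second case of \eqref{eq:alt} holds. By \eqref{eq:F}, $R$ varies by at most $C\gep r$ over the interval. So $\limsup R_t\le C\gep r$.

\smallskip
{\it Step 3: part (2).} For $p\in\cT$, put $\hat p=p(\cdot+\arg z(p))$ and $G(d)=\int\chi(\cdot-d)\hat p$. We define $\psi(p)=\arg z(p)+d$, where $d$ is the zero of $G$ near $0$.

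If $K\ge K_0$, then $\int w^2\hat p\le C$. So $G(0)=O(\gs)$, and $G'=-1+O(\gs)$ on $[-\frac12,\frac12]$. The zero is simple and $O(\gs)$. Hence $\|n\|_{X_2}\le C$, and $|z(n)|\le C\gs^2$ by \eqref{eq:feed}.

If $K\le K_0$, then \eqref{eq:Phi} and Pinsker's inequality give $|R-r|\le C\gep r$ and $\|p-\pi_z\|_1\le C\gep r^2$. So $\|\hat p-q\|_{X_2}\le C\gep$, whence $G(0)=O(\gep)$ and $G'(d)=-1+O(|d|+\gep)$. The zero is simple and $O(\gep)$. Hence $\|n\|_{X_2}\le C\gep$ and $|z(n)|\le C\gep r$.

It remains to bound $\nu=\dot\psi+u_1(\psi)$. By \eqref{eq:n},
\[
\nu\int\chi'(q+n)=\int\chi'\big[n\cJ n-(u(\cdot+\psi)-u_1(\psi))(q+n)\big].
\]
With $\eta=\gep+|z(n)|/(r\gs)$, estimates \eqref{eq:prod} and \eqref{eq:q} give $|\nu|\le C\eta r^2\gs$. So $g$ is $C\eta$-small. We obtain $C\eta\le\eta_0$ by taking $K_0$ large and then $\gep_0$ small.
\end{proof}

\section{On the persistence of the circle}

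Let $M_U$ be the union of the complete orbits contained in $\cT$. It is compact and invariant, and it attracts every orbit that enters $\cT$. For each $t$, the map $\vartheta\mapsto\psi(S_tq_\vartheta)$ is homotopic to the identity, hence onto. Letting $t\to\infty$, compactness shows that $\psi(M_U)=\bbS$.

\begin{proof}[Proof of Theorem \ref{th:M}]
{\it Step 1: distance from $M$.} Fix a complete orbit $p_t$ in $M_U$. By \eqref{eq:n}--\eqref{eq:q}, $|E|\le C\eta_0r^2\gs\|n\|_{X_2}$. With \eqref{eq:split} and \eqref{eq:ubar}, this gives
\[
\|hq\|_{Y_{14}}\le C\gep+C\eta_0\|n\|_{X_2}.
\]
These constants, and those of Lemma \ref{lem:lin}, do not change when $\eta_0$ is decreased. We may thus assume that $\eta_0$ was chosen small enough to absorb the last term. Lemma \ref{lem:lin} with $s\to-\infty$ then gives the first of the following bounds, and the other two follow from it in turn:
\begin{equation}\label{eq:apr}
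\|n\|_{X_{10}}\le C\gep,\qquad g\text{ is }C\gep\text{-small},\qquad|E|\le C\gep^2r^2\gs .
\end{equation}

{\it Step 2: secants and tangent vectors.} We work in the frame of $p_t$ and consider two kinds of functions $v$. The first is a solution of the equation linearized along $p_t$, and then we set $\tilde g=g$. The second is $v=(\tilde p_t-p_t)(\cdot+\psi_t)$, where $\tilde p_t$ is another complete orbit in $M_U$. In this case we only consider intervals on which $d_t=\tilde\psi_t-\psi_t$ satisfies $|d_t|\le\gep\gs$, and we set $\tilde g=g+\cJ v$. For such secants, \eqref{eq:apr} and Proposition \ref{prop:T}(2) give
\begin{equation}\label{eq:sec}
\|v\|_{X_6}\le C\gep,\qquad\tfrac12|d|\le|\ell(v)|\le2|d| .
\end{equation}
In both cases $\tilde g$ is $C\gep$-small and $\partial_tv=-Lv-(\tilde gv+n\cJ v)'$. Put
\[
a=\ell(v),\qquad v^\perp=v+aq',\qquad b=\gs\|v^\perp\|_{X_2}.
\]
We have $\dot a=\int\chi'(\tilde gv+n\cJ v)$, so that
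\begin{equation}\label{eq:a}
|\dot a|\le C\gep\gamma(|a|+b).
\end{equation}
The function $v^\perp$ solves the equation of Lemma \ref{lem:lin} with drift $\tilde g$ and flux $F=-a\tilde gq'+n\cJ v-\dot aq$. By \eqref{eq:prod} and \eqref{eq:q}, $\gs\|F\|_{Y_{10}}\le C\gep(|a|+b)$. For $m\in\{2,6\}$ we get
\begin{equation}\label{eq:b}
\gs\|v_t^\perp\|_{X_m}\le Ce^{-\gamma(t-s)}\gs\|v_s^\perp\|_{X_{m+4}}+C\gep\sup_{s\le\tau\le t}e^{-\gamma(t-\tau)}(|a_\tau|+b_\tau).
\end{equation}
On an interval $[s,T]$, let $N_a=\sup e^{\gamma t}|a_t|$ and $N=\sup e^{\gamma t}(|a_t|+b_t)$. We integrate \eqref{eq:a} backward from $T$, and then add \eqref{eq:b} with $m=2$. For small $\gep$ this gives
\begin{equation}\label{eq:N}
N_a\le e^{\gamma T}|a_T|+C\gep N,\qquad N\le C\big(e^{\gamma T}|a_T|+e^{\gamma s}\gs\|v_s^\perp\|_{X_6}\big).
\end{equation}

{\it Step 3: $M_U$ is a graph.} Take a secant with $|d_0|\le\gep\gs$. Let $[s,0]$ be the maximal interval on which $|d_t|\le\gep\gs$. If $s=-\infty$, then \eqref{eq:N} gives $N\le C|a_0|$. If $s$ is finite, then $|d_s|=\gep\gs$, and \eqref{eq:sec} gives $\gs\|v_s^\perp\|_{X_6}\le C|a_s|$. Thus $N\le CN_a\le C|a_0|+C\gep N$, and again $N\le C|a_0|$.

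In particular, $d_0=0$ forces the two orbits to coincide. So $\psi$ is a bijection from $M_U$ to $\bbS$, and we write its inverse as $p^\psi=q_\psi+\phi_\psi$. The bound $b_t\le C|a_t|$ holds at every time at which $|d_t|\le\gep\gs$. By \eqref{eq:a},
\begin{equation}\label{eq:slow}
b_t\le C|a_t|,\qquad e^{-C\gep\gamma|t|}|a_0|\le|a_t|\le e^{C\gep\gamma|t|}|a_0|
\end{equation}
on an interval that expands to $\R$ as $d_0\to0$.

{\it Step 4: differentiability.} Let two distinct points of $M_U$ tend to $p_0$. By \eqref{eq:slow} and parabolic regularity, the normalized secants $v/a_0$ are relatively compact in $L^2$, locally uniformly in time. Every limit $\mathsf t$ is a complete solution of the linearized equation with $\ell(\mathsf t_0)=1$, and it obeys \eqref{eq:slow}. The difference of two limits vanishes, by \eqref{eq:N} with $T=0$ and $s\to-\infty$.

Moreover $a_0/d_0\to\int\chi'(q+n)=1+O(\gep)$. So $\psi\mapsto p^\psi$ is strictly differentiable in $L^2$ at every point, hence $C^1$. Estimate \eqref{eq:b} with $m=6$ and $s\to-\infty$ gives $\gs\|\mathsf t_0^\perp\|_{X_6}\le C\gep$. Consequently
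\begin{equation}\label{eq:dn}
\hat n:=(\partial_\psi\phi_\psi)(\cdot+\psi)\quad\text{satisfies}\quad\gs\|\hat n\|_{X_6}\le C\gep .
\end{equation}
Estimates \eqref{eq:apr} and \eqref{eq:dn} contain the $L^1$ bounds of the theorem. They also give $e^{-i\psi}z(p^\psi)=r+O(\gep r)$ and $e^{-i\psi}\partial_\psi z(p^\psi)=ir+O(\gep r)$. So $\arg z$ is a diffeomorphism on $M_U$.

{\it Step 5: normal hyperbolicity.} A linearized solution with $a_T=0$ satisfies, by \eqref{eq:N} with $s=0$,
\begin{equation}\label{eq:st}
|a_0|\le C\gep\gs\|v_0^\perp\|_{X_6},\qquad|a_t|+b_t\le Ce^{-\gamma t}\gs\|v_0^\perp\|_{X_6}\quad(0\le t\le T).
\end{equation}
In particular, the solution starting from $q'$ has $a_T\ne0$. For any given $v_0^\perp$ we can therefore choose $a_0$ so that $a_T=0$. Letting $T\to\infty$ along a subsequence, we find $a_0=\Lambda(v_0^\perp)$ for which \eqref{eq:st} holds for all $t\ge0$.

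Let $E^s$ be the space of data whose solutions are $O(e^{-\gamma t})$. By \eqref{eq:slow} it does not contain $\mathsf t_0$. Hence $\Lambda$ is unique and linear, and $E^s$ is its graph. The projection onto $\mathsf t_0$ along $E^s$ is
\[
P^ov=\frac{\ell(v)-\Lambda(v^\perp)}{1-\Lambda(\mathsf t_0^\perp)}\,\mathsf t_0,\qquad\text{where }|\Lambda(\mathsf t_0^\perp)|\le C\gep^2 .
\]
These projections are uniformly bounded. They commute with the linearized flow, because both subspaces are invariant. Parabolic smoothing turns \eqref{eq:slow} and \eqref{eq:st} into $L^2$ bounds with a prefactor $C_*$. In the original time the rates are $C\gep\gamma K$ and $\gamma K\asymp K-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dyn}]
We have $\cR=KE$, so the bound on $\cR$ is contained in \eqref{eq:apr}. Write $\dot\psi=\mathcal V(\psi)$ on $M_U$. In the fixed frame, \eqref{eq:n} reads
\[
E=\mathcal V+\bar u=\int\chi'(\cdot-\psi)\,(\cJ\phi_\psi-u-\mathcal V)\,\phi_\psi .
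\]
This is a linear equation for $\mathcal V$ with $C^1$ coefficients, so $\mathcal V\in C^1$. Differentiating gives
\[
E'=-\int\chi''gn+\int\chi'\big(g\hat n+n\cJ\hat n-\mathcal V'n\big).
\]
By \eqref{eq:prod}, \eqref{eq:q}, \eqref{eq:apr} and \eqref{eq:dn}, $|E'|\le C\gep^2r^2+C\gep|\mathcal V'|$. By \eqref{eq:ubar}, $|\mathcal V'|\le|E'|+C\gep r^2$. Hence $|E'|\le C\gep^2r^2$.

For the last assertion we may assume $K\ge2$. The reflected functions $\check n(y)=n(-y)$, $\check g(y)=-g(-y)$ and $\check h(y)=-h(-y)$ also solve the first equation in \eqref{eq:n}. So $v=n-\check n$ solves the equation of Lemma \ref{lem:lin} with flux $F=(g-\check g)\check n+(h-\check h)q$. Here $g-\check g=\cJ v+h-\check h$. Since $\chi'q$ is even, Taylor's formula gives $|h-\check h|\le C\gep\gs^2w^2+2|E|$. The lemma yields
\[
\sup_t\|v\|_{X_2}\le C\big(\gep\gs+\sup_t|E|/\gs\big).
\]
On the other hand $2E=\int\chi'(gv+(g-\check g)\check n)$, so that $|E|\le C\gep\gs(\|v\|_{X_2}+\gep\gs+|E|/\gs)$. Together these give $|E|\le C\gep^2\gs^2$.
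\end{proof}

\begin{proof}[Proof of Theorem \ref{th:glob}]
The first part is Proposition \ref{prop:T}(1), since $|z|\ge r/2$ on $M_U$.

Now let $\gep\le\gep_0/K$. We return to the original time and put $\omega=U(0)$, so that $|U-\omega|\le C\gep_0r^3$. An orbit outside $\mathcal B$ eventually satisfies
\begin{equation}\label{eq:Z}
K|z|\le C\gep_0r,\qquad\|p-\tfrac1{2\pi}\|_2\le C\gep_0r,\qquad|z_2|\le C\gep_0r^2 .
\end{equation}
The first bound has just been proved. The second follows from $\frac{\dd}{\dd t}\|p\|_2^2\le-\frac12\|p'\|_2^2+C\gep_0^2r^2\|p\|_2^2$, and the third from \eqref{eq:four}.

Let $\mathcal Z$ be the closed set of data whose forward orbits satisfy \eqref{eq:Z}, and let $v$ be the difference of two such orbits. Put $x=|z(v)|$, and let $y$ be the $L^2$ norm of the harmonics of $v$ of order at least two. Equation \eqref{eq:four} and the energy estimate give
\[
\frac{\dd}{\dd t}x^2\ge\frac{K-1}2x^2-C\gep_0r\,xy,\qquad\frac{\dd}{\dd t}y^2\le-2y^2+C\gep_0^2K^2r^2x^2 .
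\]
So $Q(v)=Kx^2-y^2$ satisfies $\dot Q\ge c(K^2r^2x^2+y^2)\ge cr^2|Q|$. Since $Q$ is bounded, it follows that $Q\le0$ at all times and that $\int_0^\infty\|v\|_2^2<\infty$. By smoothing, $v_t\to0$. Applied to time translates of one orbit, this shows that its limit points are stationary. Applied to two orbits, it shows that all orbits in $\mathcal Z$ have the same limit.

Suppose that $\mathcal B$ is not dense. By Baire's theorem, some $S_k^{-1}\mathcal Z$ contains a relative neighborhood of a density $p$ that is bounded away from zero. Differentiating gives $Q(DS_k(p)v)\le0$ for every bounded $v\in L^2_0$. Hence $Q\le0$ on the closure of the range of $DS_k(p)$.

This range is dense. Indeed, solutions of the adjoint equation satisfy $\|\partial_tf-\frac12f''\|_2\le C_*\|f\|_{H^1}$ after time reversal, and such a function vanishes identically if it vanishes at the final time \cite{BT}. Since $Q(\cos)>0$, we have a contradiction.
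\end{proof}

\appendix
\section{On a mixing estimate for small noise}

\begin{lemma}\label{lem:mix}
There is a universal $\eta>0$ with the following property. Let $\gs\in(0,\eta]$, $w=1+|y|/\gs$ and $m\in\{2,6,10\}$. On a bounded time interval let $b=-\sin y+g_1+g_2$, where $g_1$ is continuous, $g_1(t,0)=0$, $\operatorname{Lip}g_1(t,\cdot)\le\eta$ and $|g_2|\le\eta\gs$. Put $\cD=\partial_t+b\partial_y+\frac{\gs^2}2\partial_y^2$. Then there is a $C^{1,2}$ function $W$ with
\begin{equation}\label{eq:W}
cw^m\le W\le Cw^{m+2},\qquad\cD W\le-\tfrac14W+C .
\end{equation}
If $|f|\le w^m$, the transition operators $P_{s,t}$ of the diffusion satisfy
\[
|P_{s,t}f(y)-P_{s,t}f(0)|+\gs\sqrt{t-s}\,|\partial_yP_{s,t}f(y)|\le Ce^{-c(t-s)}w(y)^{m+4}.
\]
The constants do not depend on the time interval.
\end{lemma}

\begin{proof}
Solve $\dot y^*=-\sin y^*+g_1(t,y^*)$ backward, starting from $\pi$ at the final time. The solution stays within $C\eta$ of $\pi$. Put $k=m/2$, $x=y-y^*_t$ and
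\[
A=1-\cos y+\gs^2,\qquad B=1-\cos x+\gs^2,\qquad\kappa=\frac{\gs^2}B,\qquad W=\frac{A^k}{\gs^{2k}B}.
\]
The bounds on $W$ are immediate. This choice is suggested by the M\"obius structure of the noiseless flow \cite{WS}, which enters through the identity
\[
(\sin y-\sin y^*)\sin x=(1-\cos x)(\cos y+\cos y^*).
\]
Using this identity and $\cos y=-\cos x+O(\eta)$, we find
\begin{gather*}
\frac{\cD A}A=-(1-\cos x)+O\Big(\eta+\frac{\gs^2}A\Big),\\
\frac{\cD B}B=(1-\kappa)(1+\cos x)+\frac\kappa2+O(\eta),\qquad
\frac{\gs^2B'^2}{B^2}=\kappa(1-\kappa)(1+\cos x).
\end{gather*}
Moreover $\gs^2A'^2/A^2=O(\gs^2/A)$. Since $\max(A,B)\ge c$, we also have $\gs^2A'B'/(AB)=O(\gs)$. Therefore
\[
\frac{\cD W}W=-k(1-\cos x)-(1-\kappa)^2(1+\cos x)-\frac\kappa2+O\Big(\eta+\frac{\gs^2}A\Big).
\]
The main term is at most $-2(1-\kappa)^2-\kappa/2\le-15/32$. So $\cD W\le-W/4$ for $|y|\ge C\gs$. For $|y|\le C\gs$, both $W$ and $\cD W$ are bounded. This proves \eqref{eq:W}.

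We now follow the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. Let $P=P_{s,s+1}$, so that $PW_{s+1}\le e^{-1/4}W_s+C_0$. Put $\Sigma_s=W_s(y)+W_s(y')$. Suppose that $|f(y)-f(y')|\le2+\beta\Sigma_{s+1}$ for all $y,y'$. After subtracting a constant we have $|f|\le1+\beta W_{s+1}$, and then
\[
|Pf(y)-Pf(y')|\le2(1-o(y,y'))+\beta e^{-1/4}\Sigma_s+2\beta C_0 ,
\]
where $o(y,y')$ is the mass common to the two transition laws.

If $\Sigma_s\le4C_0/(1-e^{-1/4})$, both points are $O(\gs)$. In the variable $y/\gs$ the process is a Brownian motion with drift at most $2w$, so Girsanov's formula gives $o(y,y')\ge o_0>0$. Take $\beta=o_0/(2C_0)$. Whether $\Sigma_s$ is below this level or above it, the right side is then at most $(1-c)(2+\beta\Sigma_s)$. We iterate, and use \eqref{eq:W} for the fractional part of the time. For $|f|\le w^m$ this gives
\[
|P_{s,t}f(y)-P_{s,t}f(0)|\le Ce^{-c(t-s)}W_s(y).
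\]

Finally, let $s'=s+\frac12\min(1,t-s)$. By \eqref{eq:W}, the function $P_{\tau,t}f-P_{s',t}f(0)$ is bounded by $Ce^{-c(t-s)}w^{m+2}$ for $\tau\in[s,s']$. It solves the backward Kolmogorov equation. In the variable $y/\gs$, consider the parabolic cylinder of radius $\rho=\min(\sqrt{s'-s},1/w(y))$, where the drift is at most $C/\rho$. The interior $W^{2,1}_p$ estimate \cite[Chapter VII]{Lie} bounds the gradient at its vertex by $C/\rho$ times the supremum over the cylinder. This is the required gradient bound.
\end{proof}

\end{document}
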